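\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Q}[Thm]{Question}
\newtheorem{Dis}[Thm]{Discussion}
\numberwithin{equation}{section}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\ge}{\geqslant}
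\renewcommand{\le}{\leqslant}

\begin{document}

\title[Transcendence and undecidability]{\bf Transcendence and undecidability for the Frobenius complexity of a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that rings of Frobenius operators can simulate counter machines, even when the anticanonical cover is finitely generated. For every prime $p$, we construct a normal local ring, essentially of finite type over $\mathbb F_p$ and with finitely generated anticanonical cover, whose Frobenius complexity is the base $p$ logarithm of a transcendental number. Moreover, no algorithm decides whether the Frobenius complexity of such a ring has a prescribed value. We also prove that the generating function of the Frobenius complexity sequence of a strongly F-regular ring need not be rational, or even D-finite, which answers a question of \`Alvarez Montaner.
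\end{abstract}

\maketitle

\section{Introduction}

We fix a prime $p$, and write $k=\mathbb F_p$ and $q=p^e$ for $e\in\NN=\{0,1,\dotsc\}$. Let $(R,\fm)$ be a complete Noetherian local ring of characteristic $p$, and $E$ the injective hull of its residue field. The additive maps $\phi\colon E\to E$ with $\phi(rx)=r^q\phi(x)$ form the degree $e$ part of the ring of Frobenius operators $\sF(E)$. The number of new generators that this ring needs in degree $e$ is denoted by $c_e(R)$, and the \emph{Frobenius complexity} of $R$ is
\[
\cx_F(R)=\log_p\Big(\limsup_{e\to\infty}c_e(R)^{1/e}\Big).
\]
For a local ring that is not complete, these symbols refer to its completion.

Lyubeznik and Smith~\cite{LS} asked whether $\sF(E)$ is finitely generated, and Katzman~\cite{Ka} showed that it need not be. For normal $R$, Katzman, Schwede, Singh and Zhang~\cite{KSSZ} described $\sF(E)$ as a twist of the anticanonical cover. Enescu and Yao~\cite{EY1} then introduced the Frobenius complexity, and proved that it is finite when the anticanonical cover is finitely generated. For Segre products of polynomial rings they found $p^{\cx_F(R)}$ as an eigenvalue of an integer matrix that records carries in base $p$, see \cite{EY1,EY2}. Further computations and bounds are due to Page~\cite{Pa}, Miyazaki~\cite{Miy}, and Enescu and P\'erez~\cite{EP}. \`Alvarez Montaner~\cite{Al} studied the series $\sum_ec_et^e$ for Frobenius algebras and other graded rings. He asked when it is rational, and whether it can fail to be rational when the complexity is finite.

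These computations suggest that, at least when the anticanonical cover is finitely generated, a finite matrix might always govern the Frobenius complexity. Our purpose is to show that this is false, and that no other method can evaluate the invariant exactly. Finite generation of the anticanonical cover bounds the Frobenius complexity, but it leaves room for arbitrary computation inside $\sF(E)$.

The main result is Theorem~\ref{thm:main}. It says that, among normal local rings essentially of finite type over $k$ with finitely generated anticanonical cover, $p^{\cx_F(R)}$ can be transcendental, and its equality with a given algebraic number is undecidable. The proof has three parts. In Proposition~\ref{prop:curve}, we show that the twisted multiplication on the section ring of an elliptic curve evaluates a continued fraction. In Theorem~\ref{thm:graph}, we force the partial quotients for several curves to follow any prescribed finite graph. In Theorem~\ref{thm:machine}, we use the continued fractions as counters. Finally, in Theorem~\ref{thm:Freg}, we deduce that $\sum_ec_e(R)t^e$ need not satisfy any linear differential equation with polynomial coefficients, even when $R$ is strongly F-regular. Our rings have very large dimension, and we do not settle whether Theorem~\ref{thm:main} itself holds for strongly F-regular rings.

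The bookkeeping in Section~\ref{sec:graph} extends the method of carries of \cite[Section~3]{EY1}. The encoding of counters as exponents of primes is that of Minsky~\cite{Min} and Conway~\cite{Co}. Results of a similar nature in other settings, proved by different methods, are Anick's theorem on undecidability for Hilbert series~\cite{An} and the transcendental dynamical degree of Bell, Diller and Jonsson~\cite{BDJ}.

We now fix some notation. For $a\in\NN$ we write
\[
a=a^{<i}+p^ia^{\ge i},\qquad 0\le a^{<i}<p^i,
\]
and we use the same symbols coordinatewise for vectors. If $V$ is a subspace of a $k$-algebra, then $V^{[q]}$ is the space of $q$th powers of its elements. Standard basis vectors are denoted by $\be_l$.

\begin{Def}[\cite{KSSZ,EY1}]
For an $\NN$-graded commutative $k$-algebra $B$, the ring $T(B)$ has degree $e$ part $B_{p^e-1}$, with product $x*y=xy^{p^i}$ for $x$ of degree $i$. The \emph{decomposable} elements of degree $e$ are those of
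\[
D_e=\sum_{0<i<e}B_{p^i-1}\,B_{p^{e-i}-1}^{[p^i]}.
\]
When $B_0=k$, we let $c_e(T(B))=\dim_kB_{q-1}/D_e$ for $e\ge1$, and $\cx(T(B))=\limsup_e c_e(T(B))^{1/e}$.
\end{Def}

\section{Frobenius products on an elliptic curve}

Fix an elliptic curve $X$ over $k$, and let $\cO(1)$ be the line bundle of degree one given by the origin. The ring
\[
A=\bigoplus_{a\ge0}H^0(X,\cO(a))
\]
is generated in degrees $1$, $2$ and $3$, and it remains a normal domain over $\bar k$. Let $F\colon X\to X$ be the Frobenius morphism. We start with some well known facts, see \cite{At,MP,ST}.

\begin{Lma}\label{lma:bundles}
Let $\cH$ be a semistable vector bundle on $X$ of rank $r$ and degree $d$, and let $\mathrm{ev}\colon H^0(\cH)\otimes\cO\to\cH$ be the evaluation map.
\begin{enumerate}
\item The bundle $F_*\cH$ is semistable of rank $pr$ and degree $d$.
\item If $d>0$, then $H^1(\cH)=0$ and $\dim H^0(\cH)=d$.
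\item If $0<d<r$, then $\mathrm{ev}$ is injective, and its cokernel is a semistable bundle of rank $r-d$ and degree $d$.
\item If $d>r$, then $H^0(\cH)\otimes A_m\to H^0(\cH(m))$ is onto for all $m>d/(d-r)$.
\end{enumerate}
\end{Lma}

\begin{proof}
We may pass to $\bar k$. On an elliptic curve $F^*$ preserves semistability, so (1) follows from adjunction and Riemann--Roch. Part (2) follows from Serre duality.

Let $d>0$ and $d\ne r$. The cone of $\mathrm{ev}$ is the image of $\cH$ under the spherical twist by $\cO$, which is an autoequivalence of the derived category~\cite{ST}. If $\cH$ is stable, the cone has only scalar endomorphisms and has nonzero rank. Hence it is a shift of a simple, and therefore stable, bundle. The sign of $r-d$ determines the shift. A semistable bundle is an iterated extension of stable bundles of the same slope. This proves (3). For $d>r$ it shows that $\mathrm{ev}$ is onto with semistable kernel of slope $-d/(d-r)$, and (4) follows from (2).
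\end{proof}

By the projection formula, multiplication $A_a\otimes A_m^{[p^i]}\to A_{a+p^im}$ is the map in part (4) for $\cH=F^i_*\cO(a)$. In particular,
\begin{equation}\label{eq:onto}
A_aA_m^{[p^i]}=A_{a+p^im}\qquad\text{if } a\ge 2p^i \text{ and } m\ge3 .
\end{equation}
We are going to study the opposite situation, that is, the subspaces
\[
U_i(a)=A_{a^{<i}}\,A_{a^{\ge i}}^{[p^i]}\subseteq A_a .
\]

\begin{Def}
Fix $P=p^L$ with $L\ge3$. A \emph{letter} is an integer $C$ with $3\le C\le P$. Put
\[
f_C(z)=\frac{P}{C-z},\qquad M_C=\begin{pmatrix}C&-1\\P&0\end{pmatrix},
\]
so that $M_C\binom1z=(C-z)\binom{1}{f_C(z)}$. Given a word $C_1\dotsm C_n$ and a number $z_0$, let $z_t=f_{C_t}(z_{t-1})$. The word \emph{survives} from $z_0$ if $z_{t-1}<C_t$ for all $t$, and then it \emph{ends} at $z_n$. It \emph{dies} from $z_0$ if, for some $t$, the word $C_1\dotsm C_{t-1}$ survives and $z_{t-1}\ge C_t+1$. The \emph{matrix} of the word is $M_{C_n}\dotsm M_{C_1}$.
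\end{Def}

\begin{Prop}\label{prop:curve}
Let $C_1\dotsm C_n$ be a word with matrix $M$, let $i_0\in\NN$, and put $i_t=i_0+tL$. Let $a\in\NN$ satisfy $a^{\ge i_n}\ge1$ and
\[
(a^{\ge i_{t-1}})^{<L}=P+1-C_t\qquad(1\le t\le n).
\]
Put $z_0=1+a^{<i_0}/p^{i_0}$ and $U=U_{i_1}(a)+\dotsb+U_{i_n}(a)$.
\begin{enumerate}
\item If the word survives from $z_0$, then $\dim A_a/U=r\,(z_n-1+a^{\ge i_n})$, where $r$ is the first coordinate of $p^{i_0}M\binom{1}{z_0}$.
\item If the word dies from $z_0$ and $a^{\ge i_n}>P+1$, then $U=A_a$.
\end{enumerate}
\end{Prop}

\begin{proof}
As long as $C_1\dotsm C_t$ survives, we construct a semistable quotient bundle $\cG_t$ of $F^{i_t}_*\cO(a^{<i_t})$, of some rank $r_t$ and of slope $z_t-1$, with the following property. For every $m\ge1$ and $a'=a^{<i_t}+p^{i_t}m$, the quotient map induces an isomorphism
\begin{equation}\label{eq:quot}
A_{a'}\big/\big(U_{i_1}(a')+\dotsb+U_{i_t}(a')\big)\cong H^0(\cG_t(m)).
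\end{equation}
For $t=0$ take $\cG_0=F^{i_0}_*\cO(a^{<i_0})$. Given $\cG_{t-1}$, let
\[
\cH_t=F^L_*\big(\cG_{t-1}(P+1-C_t)\big).
\]
This bundle is semistable, of rank $Pr_{t-1}$ and of degree $r_{t-1}(z_{t-1}+P-C_t)>0$. Apply \eqref{eq:quot} for $t-1$, first to $a^{<i_t}$ and then to $a'$. We see that $A_{a^{<i_t}}$ maps onto $H^0(\cH_t)$, and hence that the left side of \eqref{eq:quot} is the cokernel of
\[
H^0(\cH_t)\otimes A_m\to H^0(\cH_t(m)).
\]

The rank of $\cH_t$ minus its degree is $r_{t-1}(C_t-z_{t-1})$. If this number is positive, let $\cG_t$ be the cokernel of the evaluation map of $\cH_t$. By Lemma~\ref{lma:bundles}(3) it is semistable, with $r_t=r_{t-1}(C_t-z_{t-1})$ and slope $z_t-1$. Since $H^1(\cO(m))=0$, we obtain \eqref{eq:quot}. Part (1) follows by Riemann--Roch.

If instead $z_{t-1}\ge C_t+1$, then Lemma~\ref{lma:bundles}(4) shows that the cokernel above vanishes for $m>P+1$. Taking $m=a^{\ge i_t}$ gives (2).
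\end{proof}

\section{The T-construction associated to a graph}\label{sec:graph}

In this section, $\mathsf G$ is a finite directed graph with a base vertex $o$. Loops and multiple edges are allowed. Every edge is labeled by a $\nu$-tuple of letters, where $\nu\ge1$. Thus a path $\pi$ spells $\nu$ words, and we let $M_\pi$ be the tensor product of their matrices.

\begin{Def}
A \emph{return} is a path of positive length from $o$ to $o$ that does not visit $o$ in between. A return is \emph{good} if each of its words survives from every $z\in[0,2]$ and ends in $[1,2)$. It is \emph{bad} if one of its words dies from every $z\in[0,2]$. We say that $\mathsf G$ is \emph{admissible} if every return is good or bad.
\end{Def}

From now on we write matrices in the basis $\binom10,\binom12$ of $\mathbb R^2$ and its tensor powers, and we let $\|M\|$ be the sum of the absolute values of the entries. The matrix of a good return then has strictly positive entries. Let
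\[
W_n=\sum_\pi\|M_\pi\|,
\]
where $\pi$ runs through the concatenations of good returns of total length $n$. Let $\Pi_a$ be the number of paths of length $a$ that do not visit $o$ except possibly at their ends.

\begin{Thm}\label{thm:graph}
If $\mathsf G$ is admissible, then one can construct a standard graded normal domain $B$, with $B_0=k$ and $\dim B\ge2$, for which there is a constant $c>0$ such that
\begin{align*}
c_{nL+1}(T(B))&\ge 2^{-\nu}W_n &&\text{for all } n\ge1,\\
c_e(T(B))&\le c\sum_{|a+n+a'-e/L|\le c}\Pi_a\Pi_{a'}P^{\nu(a+a')}W_n&&\text{for all } e\gg0 .
\end{align*}
\end{Thm}

The proof occupies the rest of the section. First we describe the ring.

\begin{Dis}\label{dis:ring}
Subdivide every edge of $\mathsf G$ into $L$ \emph{arcs}, numbered $0,\dotsc,L-1$. Let $\cV$ be the resulting set of vertices, and call the original vertices \emph{marked}. No arc is a loop. If $\tau$ is arc number $i$ of an edge labeled $(C_1,\dotsc,C_\nu)$, let $\epsilon_j(\tau)$ be $p-1$ minus the digit of $p^i$ in $P+1-C_j$. Since $1\le P+1-C_j\le P-2$,
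\begin{equation}\label{eq:nonconstant}
\text{on no edge is $\epsilon_j$ constantly $0$ or constantly $p-1$.}
\end{equation}

Let $h=20p\nu$, choose a prime $\ell>10p^2h$, and put
\[
\Lambda=\ZZ\oplus(\ZZ/\ell)^{\cV}\oplus(\ZZ/\ell)^\nu .
\]
The first coordinate of $g\in\Lambda$ is its \emph{height} $\hgt g$. Put
\[
\gamma_s=(h,\be_s,0)\quad(s\in\cV),\qquad \gamma_*=(h-3\nu,0,0).
\]
We define a finite set $I$ of \emph{indices}, with weights $w(l)\in\Lambda$ of positive height, and we extend $w$ linearly to $\ZZ^I$. There are four kinds of indices.
\begin{enumerate}
\item The \emph{curves} $j=1,\dotsc,\nu$, with $w(j)=(1,0,\be_j)$. Let $\bw=\sum_jw(j)$.
\item The arcs $\tau\colon s\to s'$, with
\[
w(\tau)=p\gamma_{s'}-\gamma_s-(p-1)\gamma_*-\sum_j\epsilon_j(\tau)w(j).
\]
Their heights lie between $2\nu(p-1)$ and $3\nu(p-1)$.
\item The pairs $(s,j)$, with $s$ marked and $j$ a curve, of weight $\gamma_s-2\bw+2w(j)$.
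\item The \emph{fillers}, described next.
\end{enumerate}
Curves and arcs are called \emph{light}. Let $\Omega$ be the set of elements $\gamma_s-w(\sigma)$ of nonnegative height, where $s\in\cV$ and $\sigma$ is a nonnegative integer vector supported on light indices. The weights of the fillers are all the elements of $\Lambda\setminus\Omega$ with height in $[h-5\nu,3h]$, each one repeated several times. Elements of height greater than $h$ are not in $\Omega$. Therefore
\begin{equation}\label{eq:fill}
\text{every $g\notin\Omega$ with $\hgt g\ge h-5\nu$ is a sum of weights of fillers.}
\end{equation}

To fix the number of repetitions, let $\cW$ consist of the distinct weights together with the elements $2w(j)$ and $3w(j)$. Choose $N_1>0$ such that $(N_1,0,0)$ is a multiple of each element of $\cW$, and let $N_2=(N_1+1)\sum_{x\in\cW}\hgt x$. Repeat every filler weight $2N_2$ times. Using \eqref{eq:fill}, add more fillers so that
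\[
b:=\gamma_*+\sum_{l\in I}w(l)=(N,0,0)\qquad\text{with } N_1\mid N .
\]
Note that $N\ge N_2$.

Let $S$ be the tensor product of one copy of $A$ for each curve and one polynomial ring in one variable for each other index. It is an $\NN^I$-graded normal domain. We define
\[
B=\bigoplus_{m\ge0}B_m,\qquad B_m=\bigoplus_{w(\alpha)=mb}S_\alpha .
\]
This ring is a direct summand of $S$, so it is a normal domain. It has dimension at least two, because of the repeated fillers.

The ring $B$ is also standard graded. Indeed, $S$ has generators with weights in $\cW$. Take a product of these generators of weight $mb$, and collect factors of equal weight into as many blocks of weight $(N_1,0,0)$ as possible. The weight of what remains is a multiple of $(N_1,0,0)$, of height less than $|\cW|N_1\le N$. So the factors can be arranged into $m$ products of weight $b$.
\end{Dis}

The weights of light indices have obvious lifts to $\ZZ\oplus\ZZ^{\cV}\oplus\ZZ^\nu$, whose entries other than the height are at most $p$ in absolute value. We chose $\ell$ so that the relations below among these weights and the $\gamma_s$ already hold for the lifts.

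\begin{Lma}\label{lma:rep}
\begin{enumerate}
\item If $g$ lies in the subgroup generated by $\cW'\subseteq\cW$ and $\hgt g\ge N_2$, then $g$ is an integer combination of the elements of $\cW'$ with all coefficients at least $2$.
\item The equation $w(\beta)=\gamma_s$ has no solution $\beta\in\NN^I$ if $s$ is unmarked. If $s$ is marked, its solutions are $\be_{(s,j)}+2\sum_{j'\ne j}\be_{j'}$, for $j=1,\dotsc,\nu$.
\end{enumerate}
\end{Lma}

\begin{proof}
(1) Modulo $(N_1,0,0)$, we can write $g$ with coefficients in $[2,N_1+1]$. The difference is a nonnegative multiple of $(N_1,0,0)$, hence of any element of $\cW'$.

(2) An index that is not light has height greater than $h/2$, so at most one such index occurs in $\beta$, and only once. It is not a filler, by the definition of $\Omega$. If it is a pair $(s',j)$, then the rest of $\beta$ has height $2\nu-2$ and consists of curves. Comparing coordinates gives the stated solutions.

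Suppose that $\beta$ is light and contains $n$ arcs. The sum of the $\cV$-coordinates gives $(p-1)n=1$, so $n=1$. The height minus the sum of the last $\nu$ coordinates now gives $3\nu(p-1)=h$, which is false.
\end{proof}

Fix $e$ and $\alpha\in\NN^I$ with $w(\alpha)=(p^e-1)b$. The following elements play the role of carries. The \emph{state} of $\alpha$ at \emph{level} $i$ is
\[
g_i=w(\alpha^{\ge i})-(p^{e-i}-1)b\qquad(0\le i<e).
\]
The space $D_e$ is $\NN^I$-graded, and by its definition
\begin{equation}\label{eq:dec}
D_e\cap S_\alpha=\sum_{0<i<e}\ \sum_{\substack{0\le\beta\le\alpha^{\ge i}\\ w(\beta)=g_i}}S_{\alpha^{<i}+p^i\beta}\;S_{\alpha^{\ge i}-\beta}^{[p^i]} .
\end{equation}
Let $\delta_i\in\NN^I$ be the vector whose $l$th entry is $p-1$ minus the digit of $p^i$ in $\alpha_l$. Then $g_0=0$ and
\begin{equation}\label{eq:rec}
p\,g_{i+1}=g_i+(p-1)\gamma_*+w(\delta_i).
\end{equation}
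By induction, $(1-p^{-i})(h-3\nu)\le\hgt g_i\le N$. In particular, $\hgt g_i\ge h-3\nu$ when $p^i>h$.

We say that $\alpha$ \emph{follows a path} from level $a$ to level $a'$ if there are vertices $s_a,\dotsc,s_{a'}$ and arcs $\tau_i\colon s_i\to s_{i+1}$ such that
\begin{equation}\label{eq:follow}
g_i=\gamma_{s_i}\quad(a\le i\le a'),\qquad \delta_i=\be_{\tau_i}+\sum_j\epsilon_j(\tau_i)\be_j\quad(a\le i<a').
\end{equation}
For the rest of this section, ``bounded'' means bounded independently of $e$ and $\alpha$.

\begin{Lma}\label{lma:track}
There is a constant $\kappa_1$ with the following property. If $p^a>h$, $a'\ge a+\kappa_1$, and $g_i\in\Omega+2\bw$ for $a\le i\le a'$, then $\alpha$ follows a path from level $a+\kappa_1$ to level $a'$.
\end{Lma}

\begin{proof}
We have $h-3\nu\le\hgt g_i\le h+2\nu$. So \eqref{eq:rec} gives $\hgt w(\delta_i)\le5p\nu<h-5\nu$ for $a\le i<a'$, and $\delta_i$ is light. Write $g_i=\gamma_{s_i}+2\bw-w(\sigma_i)$ with $\sigma_i$ light. Let $n_i$ and $m_i$ be the numbers of arcs in $\sigma_i$ and $\delta_i$, counted with multiplicity. The sum of the $\cV$-coordinates in \eqref{eq:rec} gives
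\[
p\,n_{i+1}+m_i=n_i+1 .
\]
If $n_i=0$, then $n_{i+1}=0$ and $m_i=1$. If $n_i>0$, then $n_{i+1}<n_i$, unless $p=2$, $n_i=n_{i+1}=1$ and $m_i=0$. In that exceptional case, the $\cV$-component of $g_i$ is twice that of $g_{i+1}$. It has the form $\be_s+\be_x-2\be_y$ with $x\ne y$, so it is not divisible by $4$. Hence the exception does not occur twice in a row.

After a bounded number of levels, therefore, $n_i=0$ and $\delta_i$ contains exactly one arc $\tau_i\colon x\to y$. Then $p\be_{s_{i+1}}-\be_{s_i}=p\be_y-\be_x$, and so $x=s_i$ and $y=s_{i+1}$. Now $g_i=\gamma_{s_i}+\sum_jv_{ij}w(j)$ with bounded integers $v_{ij}$, and
\[
p\,v_{i+1,j}=v_{ij}+\delta_{ij}-\epsilon_j(\tau_i),\qquad 0\le\delta_{ij},\,\epsilon_j(\tau_i)\le p-1 .
\]
Thus $|v_{ij}|$ decreases strictly while it is at least $2$. The value $1$ is followed by $0$ or $1$, the latter only if $\epsilon_j(\tau_i)=0$. The value $-1$ is followed by $0$ or $-1$, the latter only if $\epsilon_j(\tau_i)=p-1$. By \eqref{eq:nonconstant}, the value $0$ is reached after a bounded number of levels. From then on $v_{ij}=0$ and $\delta_{ij}=\epsilon_j(\tau_i)$.
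\end{proof}

Call an index $l$ \emph{large} at level $i$ if $\alpha_l^{\ge i}\ge N+P+3$, and \emph{empty} at level $i$ if $\alpha_l^{\ge i}=0$.

\begin{Prop}\label{prop:structure}
There is a constant $\kappa_2$ with the following property. If $e>2\kappa_2$ and $S_\alpha\not\subseteq D_e$, then every index is large at level $e-\kappa_2$, and $\alpha$ follows a path from level $\kappa_2$ to level $e-\kappa_2$.
\end{Prop}

\begin{proof}
Let $0<i<e$ be a level at which every index is large or empty. We first observe:
\begin{itemize}
\item[$(\dagger)$] there is no $\beta\in\NN^I$, supported on large indices, such that $w(\beta)=g_i$ and $\beta_j\ge2$ for every large curve $j$.
\end{itemize}
Indeed, the entries of such a $\beta$ are at most $N$, so $\beta$ occurs in \eqref{eq:dec}. By \eqref{eq:onto}, the corresponding summand would be all of $S_\alpha$.

Now consider levels $a<a'<e$, with $p^a>h$, such that each index is either large at all levels in $[a,a']$ or empty at all of them. The entry of $\delta_i$ at an empty index is $p-1$.

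We claim that each filler weight is the weight of some large index. Otherwise \eqref{eq:rec} gives $\hgt g_{a+1}\ge 2N_2(p-1)/p\ge N_2$. By the definition of $g_{a+1}$, some index is then large. Since $b$ is a multiple of every weight, $g_{a+1}$ lies in the subgroup generated by the weights of the large indices. No other index has the same weight as a curve, so Lemma~\ref{lma:rep}(1) contradicts $(\dagger)$.

By this claim, \eqref{eq:fill} and $(\dagger)$, the element $g_i-2\sum_jw(j)$, where $j$ runs through the large curves, lies in $\Omega$ for $a\le i\le a'$. Hence $g_i\in\Omega+2\bw$, and Lemma~\ref{lma:track} applies. Along a path of $2L$ arcs, no entry of the vector $\delta_i$ in \eqref{eq:follow} is constantly $p-1$. So if $a'-a\ge\kappa_1+2L$, then no index is empty on $[a,a']$.

Each index is neither large nor empty at only a bounded number of consecutive levels, and an empty index stays empty at all higher levels. It follows that, if some index is not large at level $i$, then $e-i$ is bounded. Finally, apply the preceding paragraphs to the interval of levels $i$ with $p^i>h$ at which all indices are large.
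\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We identify $S_\alpha$ with $\bigotimes_{j=1}^\nu A_{\alpha_j}$. Suppose that $g_i=\gamma_s$. By Lemma~\ref{lma:rep}(2), level $i$ contributes nothing to \eqref{eq:dec} if $s$ is unmarked. If $s$ is marked, its contribution is contained in
\begin{equation}\label{eq:level}
\sum_{j=1}^\nu A_{\alpha_1}\otimes\dotsb\otimes U_i(\alpha_j)\otimes\dotsb\otimes A_{\alpha_\nu}.
\end{equation}
By \eqref{eq:onto}, equality holds when all indices are large at level $i$.

We prove the upper bound first. Let $S_\alpha\not\subseteq D_e$, and take the path given by Proposition~\ref{prop:structure}. After discarding fewer than $L$ arcs at each end, it is a path in $\mathsf G$. It determines $\alpha$ up to a bounded number of choices. Write it as $\pi'\pi\pi''$, where $\pi$ runs from the first visit to $o$ to the last one. If $o$ is not visited, take $\pi$ and $\pi''$ to be empty. The lengths $a,n,a'$ of these three paths add up to $e/L+O(1)$. Let $\pi$ start at level $i_0$, and put $i_t=i_0+tL$. By \eqref{eq:level}, the space $S_\alpha/(D_e\cap S_\alpha)$ is a quotient of
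\begin{equation}\label{eq:tensor}
\bigotimes_{j=1}^\nu A_{\alpha_j}\big/\big(U_{i_1}(\alpha_j)+\dotsb+U_{i_n}(\alpha_j)\big).
\end{equation}
Proposition~\ref{prop:curve} applies to each factor, with the $j$th word of $\pi$ and a starting value in $[1,2)$. If $\pi$ contains a bad return, consider the first one. It shows that one of the words dies, so \eqref{eq:tensor} is zero. Otherwise the dimension of \eqref{eq:tensor} is at most
\[
p^{\nu i_0}\,\|M_\pi\|\prod_j\big(1+\alpha_j^{\ge i_n}\big)=O\big(P^{\nu(a+a')}\|M_\pi\|\big).
\]
Summing over $\alpha$ gives the upper bound.

For the lower bound, let $\pi$ be a concatenation of good returns of length $n\ge1$, with arcs $\tau_0,\dotsc,\tau_{nL-1}$, and let $e=nL+1$. We define $\alpha$ by its digits. By \eqref{eq:fill}, we can choose $\alpha^{\ge e-1}$ of weight $\gamma_o+(p-1)b$ with all curve entries equal to $1$. Define $\delta_0,\dotsc,\delta_{e-2}$ by \eqref{eq:follow}, except that in $\delta_0$ we replace the arc $\tau_0$ by a filler of weight $w(\tau_0)+\gamma_o$.

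Reading \eqref{eq:rec} backwards from $g_{e-1}=\gamma_o$, we see that $\alpha$ follows $\pi$ from level $1$ to level $e-1$, and that $g_0=0$. The last equality says that $w(\alpha)=(p^e-1)b$. By \eqref{eq:level}, the space $S_\alpha/(D_e\cap S_\alpha)$ maps onto \eqref{eq:tensor} with $i_0=0$. The starting value is $z_0=1$, and $\binom11$ has coordinates $(\frac12,\frac12)$ in our basis. So Proposition~\ref{prop:curve} shows that this space has dimension at least $2^{-\nu}\|M_\pi\|$. Since $\tau_1$ determines $\tau_0$, different paths give different vectors $\alpha$.
\end{proof}

\section{Counter machines}

We now take $P=u^3$, where $u$ is a large power of $p$ that depends only on $p$. We use the five letters
\[
P,\qquad J=\lfloor u^2/4\rfloor,\qquad Q=u^2+u,\qquad 2u,\qquad 4u .
\]
The map $f_P$ sends $[0,2u^2]$ into $[1,2)$. The map $f_Q$ has an attracting fixed point $u$ and a repelling fixed point $u^2$, and $f_{2u}$ sends the first to the second. So the time spent approaching $u$ can be compared with the time needed to leave $u^2$. For $a,a'\ge5$, we define two words of length $a+a'$, in which exponents denote repetition and the dot follows the $a$th letter:
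\begin{align*}
\mathbf c^+(a,a')&=P^2\,J\,Q^{a-3}\cdot(2u)\,Q^{a'-4}\,P^3,\\
\mathbf c^-(a,a')&=P^4\,Q^{a-4}\cdot(2u)\,Q^{a'-3}\,(4u)\,P .
\end{align*}

\begin{Lma}\label{lma:compare}
For $u$ sufficiently large, the following hold for all $a,a'\ge5$ and every starting value in $[0,2]$.
\begin{enumerate}
\item If $a'\le a$, then $\mathbf c^+(a,a')$ survives and ends in $[1,2)$. Otherwise it dies.
\item If $a'\ge a$, then $\mathbf c^-(a,a')$ survives and ends in $[1,2)$. Otherwise it dies.
\end{enumerate}
\end{Lma}

\begin{proof}
Let $\eta=1/(u^2-u)$. Write $z=u+x$ before the letter $2u$, and $z=u^2+y$ after it. A direct computation shows the following. Before the letter $2u$, the map $f_Q$ multiplies $1/x-\eta$ by $u$. The map $f_{2u}$ gives $1/y+\eta=(1/x+\eta)/u$. Afterwards, $f_Q$ divides $1/y+\eta$ by $u$. So if $Q^m(2u)Q^n$ survives from $u+x_0$, it ends at $u^2+y$, where
\begin{equation}\label{eq:y}
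\frac1y=u^{m-n-1}\Big(\frac1{x_0}-\eta\Big)-\eta\,(1-2u^{-n-1}).
\end{equation}
Below, $o(1)$ refers to $u\to\infty$ and is uniform in $m$, $n$ and the starting value.

(1) After $P^2J$ we have $x_0=(3+o(1))u$. The word $Q^m$, with $m=a-3\ge2$, survives and leaves $0<x<1$, so $2u$ survives too. For $n\le m-1$, formula \eqref{eq:y} gives $y=(3+o(1))u^{n+2-m}$. If $n\le m-2$, then $y<u$ and one more letter $Q$ survives. If $n=m-1$, then $y\ge u+1$ and one more letter $Q$ makes the word die. For $n\le m-1$, the closing word $P^3$ survives and ends in $[1,2)$. As $n=a'-4$, the condition $n\le m-1$ means $a'\le a$.

(2) After $P^4$ we have $x_0=-(1+o(1))u$. Then $z$ stays in $(0,u)$ before the letter $2u$ and in $(0,u^2)$ after it, so the word survives up to the letter $4u$. With $m=a-4$ and $n=a'-3$, formula \eqref{eq:y} gives
\[
-1/y=(1+o(1))u^{m-n-2}+\eta\,(1-2u^{-n-1}).
\]
If $n\le m$, this is at least $(2+o(1))u^{-2}$. Then $z\ge u^2/3$, and the word dies at $4u$. If $n\ge m+1$, that is, if $a'\ge a$, it is at most $u^{-2}+(2+o(1))u^{-3}$. Then $z\le3u$, the letter $4u$ survives with a result at most $u^2$, and the word ends in $[1,2)$.
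\end{proof}

\begin{Def}
A \emph{program} has finitely many states, including a start and a stop state, and finitely many instructions. An instruction leads from one state to another, and it carries a positive fraction $r/s$ and a congruence condition. It applies to a positive integer $n$ if $n$ satisfies the condition and $s\mid n$, and it replaces $n$ by $n'=rn/s$. A \emph{computation} is a nonempty sequence of applicable instructions that leads from the start state, with $n=1$, to the stop state. Its \emph{duration} is the sum of the numbers $5(n+n')$ over its steps.
\end{Def}

\begin{Prop}\label{prop:program}
Given a program, one can construct an admissible graph such that the lengths of its good returns are exactly the durations of the computations.
\end{Prop}

\begin{proof}
A \emph{layout} consists of a nonempty sequence of instructions, leading from the start state to the stop state, and a division of an interval of integers into \emph{cells} whose lengths are positive multiples of $5$. An instruction with fraction $r/s$ receives the next $s+r$ cells. The first $s$ of them form its \emph{input}, and the last $r$ form its \emph{output}. We require that the first input have length $5$, and that one fifth of the length of each input satisfy the congruence condition of its instruction.

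We compare any two adjacent cells of the same instruction, and we compare each output with the next input. The layout is \emph{correct} if all compared intervals have equal lengths. Correct layouts correspond to computations, and the length of a correct layout is the duration of its computation.

Let $\nu$ be twice the largest of the numbers $r+s$, and divide the $\nu$ coordinates into pairs. Use one pair for the comparisons of outputs with inputs. Use the $t$th of the remaining pairs for the comparisons of cells $t$ and $t+1$ of an instruction. Comparisons that use the same pair do not overlap. For a comparison of adjacent intervals of lengths $a$ and $a'$, write $\mathbf c^+(a,a')$ and $\mathbf c^-(a,a')$ along their union, in the two coordinates of the pair. Write $P$ everywhere else. In this way a layout gives a sequence of $\nu$-tuples of letters.

These sequences form a regular language. Indeed, the conditions on a layout involve only consecutive instructions and lengths modulo a fixed integer, besides the length of the first input. The tuple written at a position depends only on the current instruction, on whether it is the first or the last one, on the number of the cell, and on the distances to the ends of the cell, truncated at $5$. So we can construct a nondeterministic finite automaton accepting exactly these sequences, with a single initial state that has no incoming edge and a single final state that has no outgoing edge. Identify these two states to form the vertex $o$.

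The returns of the resulting graph spell exactly the sequences that come from layouts. By Lemma~\ref{lma:compare}, a correct layout gives a good return, and any other layout gives a bad one.
\end{proof}

Recall that no algorithm decides whether a deterministic counter machine, started with all counters equal to zero, halts~\cite{Min}.

\begin{Thm}\label{thm:machine}
Given a counter machine, one can construct a standard graded normal domain $B$, with $B_0=k$ and $\dim B\ge2$, and a real algebraic number $\lambda>1$, such that:
\begin{enumerate}
\item if the machine does not halt, then $\cx(T(B))=\lambda$;
\item if the machine halts, then $\cx(T(B))$ is transcendental.
\end{enumerate}
\end{Thm}

\begin{proof}
Encode the counters as the exponents in $n$ of distinct primes greater than $3$. Increments, decrements and tests for zero then become instructions of a program. From the halting state, multiply by $2$ and pass to a new state $\mathsf A$. Add the following instructions.
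\begin{itemize}
\item In state $\mathsf A$: if $n$ is even, multiply by $9/2$; otherwise pass to $\mathsf B$.
\item In state $\mathsf B$: if $3\mid n$, multiply by $2/3$; otherwise pass either to $\mathsf A$ or to the stop state.
\end{itemize}
If the machine does not halt, there is no computation. If it halts with $n=n_0$, then the $m$th round through $\mathsf A$ and $\mathsf B$ takes $n_02^{2^{m-1}}$ to $n_03^{2^m}$ and then to $n_02^{2^m}$. So there is one computation for each $m\ge1$, and its duration $d_m$ satisfies $3^{2^m}\le d_m=O(2^m3^{2^m})$. In particular,
\begin{equation}\label{eq:gaps}
d_{m+1}/d_m\to\infty .
\end{equation}

Take the graph of Proposition~\ref{prop:program}. Choose an integer that is at least $P^\nu$ and bounds the norms of the matrices of its edges, and let $K$ be this integer times one more than the number of edges. Add $2K$ loops at $o$, each labeled $(P,\dotsc,P)$. These loops are good returns, so the new graph is admissible. Let $B$ be the ring that Theorem~\ref{thm:graph} associates to it, and consider the matrix series
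\[
\Phi(t)=\sum_{\rho\text{ a good return}}M_\rho\,t^{\operatorname{length}(\rho)} .
\]
For $n\ge2$ the coefficient of $t^n$ has norm at most $K^n$. Hence $\Phi(t)$ converges for $0<t<1/K$, and its entries are positive and strictly increasing in $t$. By the Perron--Frobenius theorem, its spectral radius is continuous and strictly increasing. The matrix of a loop has spectral radius $\theta^\nu$, where $\theta=(P+\sqrt{P^2-4P})/2>1$. So there is a unique $t_0\in(0,1/(2K)]$ at which $\Phi(t_0)$ has spectral radius $1$.

We have $\sum_nW_nt^n=\sum_m\|\Phi(t)^m\|$, so this series has radius of convergence $t_0$. Also $\Pi_aP^{\nu a}=O(K^a)$ and $K<1/t_0$. The two bounds of Theorem~\ref{thm:graph} now give
\[
\cx(T(B))=t_0^{-1/L}.
\]
If the machine does not halt, the loops are the only good returns. This proves (1), with $\lambda=(2K\theta^\nu)^{1/L}$.

Suppose that the machine halts. Let $\Phi_m$ be the sum of the terms of $\Phi$ of degree at most $d_m$, and let $\Delta_m(t)=\det(1-\Phi_m(t))$. The matrices $M_\rho$ are integral in the standard basis. So $\Delta_m\in\ZZ[t]$, its degree is at most $2^\nu d_m$, and its coefficients are bounded by $\exp(O(d_m))$. Every entry of $\Phi_m(t_0)$ is smaller than the corresponding entry of $\Phi(t_0)$. Thus $\Phi_m(t_0)$ has spectral radius less than $1$, and $\Delta_m(t_0)\ne0$. On the other hand, $\det(1-\Phi(t_0))=0$ and
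\[
\|\Phi(t_0)-\Phi_m(t_0)\|\le\sum_{n\ge d_{m+1}}(Kt_0)^n\le2^{1-d_{m+1}} .
\]
Therefore $0<|\Delta_m(t_0)|=O(2^{-d_{m+1}})$.

If $t_0$ were algebraic, then clearing denominators and taking the norm to $\mathbb Q$ would give Liouville's inequality $|\Delta_m(t_0)|\ge\exp(-O(d_m))$. This contradicts \eqref{eq:gaps}. So $t_0$ is transcendental, which proves (2).
\end{proof}

\section{Prescribing the anticanonical cover}

For a normal domain $R$ with canonical module $\omega$, let $\sR=\bigoplus_{m\ge0}\omega^{(-m)}$ be its anticanonical cover. The following result connects the previous sections with Frobenius operators.

\begin{Thm}[{\cite{KSSZ}; see also \cite[Corollary~2.10 and Theorem~4.1]{EY1}}]\label{thm:KSSZ}
If $(R,\fm)$ is a complete normal local ring, then $\sF(E)\cong T(\sR)$. Consequently, for $e\ge1$,
\[
c_e(R)=\dim_{R/\fm}\ \sR_{q-1}\Big/\Big(\fm\sR_{q-1}+\sum_{0<i<e}\sR_{p^i-1}\,\sR_{p^{e-i}-1}^{[p^i]}\Big).
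\]
\end{Thm}

For a finitely generated normal $k$-algebra and a maximal ideal $\fm$, the right side can be computed before localizing and completing.

\begin{Prop}\label{prop:realize}
Let $B$ be a standard graded normal domain with $B_0=k$ and $\dim B\ge2$. One can construct a finitely generated normal domain $R$ over $k$, with finitely generated anticanonical cover, and a maximal ideal $\fm$, such that $c_e(R_\fm)=c_e(T(B))$ for all $e\gg0$.
\end{Prop}

\begin{proof}
Write $B=k[x_0,\dotsc,x_n]/(f_1,\dotsc,f_r)$, where $f_i$ is a form of degree $d_i$. By adding redundant equations, we may assume that $d=\sum_id_i-n+3$ is positive and prime to $p$. Let $\mathbb A$ be the affine space of all $r$-tuples $t=(t_1,\dotsc,t_r)$ of forms of degrees $d_1,\dotsc,d_r$, and put
\[
Y=\{(x,t)\in\mathbb P^n\times\mathbb A : t_1(x)=\dotsb=t_r(x)=0\}.
\]
This is a vector bundle over $\mathbb P^n$, so it is smooth and irreducible. By adjunction, $\omega_Y=\cO_Y(d-4)$. The fiber of $Y$ over the point $f\in\mathbb A$ is $\Proj B$. The ring $V=\bigoplus_{m\ge0}H^0(Y,\cO_Y(m))$ is finitely generated, and it agrees with $k[\mathbb A][x]/(t_1,\dotsc,t_r)$ in large degrees.

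Let $G=k[y_0,y_1,y_2]/(y_0^d+y_1^d+y_2^d)$, and define
\[
Y'=\Spec_Y\bigoplus_{j\ge0}G_j\otimes\cO_Y(j),\qquad R=H^0(Y',\cO_{Y'})=\bigoplus_{j\ge0}G_j\otimes V_j .
\]
Locally over $Y$, the variety $Y'$ is a product with $\Spec G$, so it is normal and Gorenstein. Its canonical sheaf is the pullback of $\omega_Y(3-d)=\cO_Y(-1)$. The Segre product $R$ is a finitely generated normal domain.

The zero section of $Y'$ has codimension two, and its complement is identified with $\Spec R\setminus\Spec V_0$. Moreover, $\dim V_0\le\dim Y=\dim R-2$. Hence
\[
\sR_m=\bigoplus_{j\ge0}G_j\otimes V_{j+m},
\]
and $\sR$ is finitely generated.

Since $B$ is normal, $B_m=H^0(\Proj B,\cO(m))$. So killing the summands with $j>0$ and restricting to the fiber over $f$ defines a graded surjection $\sR\to B$. Let $\fm$ be its kernel in degree zero. For $m\gg0$ we have $V_jV_m=V_{j+m}$ for all $j$, and $V_m\otimes_{k[\mathbb A]}k(f)=B_m$. Therefore $\sR_m/\fm\sR_m=B_m$ for $m\gg0$. The conclusion follows from Theorem~\ref{thm:KSSZ}.
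\end{proof}

We can now prove the main result.

\begin{Thm}\label{thm:main}
Let $p$ be any prime. Consider the local rings $R_\fm$, where $R$ is a finitely generated normal domain over $\mathbb F_p$ with finitely generated anticanonical cover, and $\fm$ is a maximal ideal.
\begin{enumerate}
\item There is such a ring for which $p^{\cx_F(R_\fm)}$ is transcendental.
\item No algorithm, given such a ring and a real algebraic number $\lambda>1$, decides whether $\cx_F(R_\fm)=\log_p\lambda$.
\item No algorithm, given such a ring, decides whether $p^{\cx_F(R_\fm)}$ is algebraic.
\end{enumerate}
\end{Thm}

\begin{proof}
Apply Proposition~\ref{prop:realize} to the ring $B$ of Theorem~\ref{thm:machine}, so that $p^{\cx_F(R_\fm)}=\cx(T(B))$. Any machine that halts gives (1). The graph, the weights and the number $\lambda$ are computed from the machine. Presentations of $B$, $V$ and $R$, and generators of $\fm$, are then obtained by Gr\"obner basis methods. So an algorithm as in (2) or (3) would solve the halting problem.
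\end{proof}

\section{Examples of strongly F-regular rings}

In this section, we show that the growth rate of any $T(B)$ appears in the difference of two Frobenius complexity sequences of strongly F-regular rings. For a positively graded ring $R$, the numbers $c_e(R)$ refer to the homogeneous maximal ideal.

\begin{Prop}\label{prop:difference}
Let $B$ be a standard graded $k$-algebra with $B_0=k$. There are strongly F-regular, positively graded, finitely generated $k$-algebras $R$ and $R'$, with finitely generated anticanonical covers, such that
\[
\limsup_{e\to\infty}|c_e(R')-c_e(R)|^{1/e}=\cx(T(B)).
\]
\end{Prop}

\begin{proof}
Give $\varepsilon$ degree one, and let
\[
\tilde B=k\oplus\bigoplus_{m\ge2}(B_m\oplus\varepsilon B_{m-1})\subseteq B[\varepsilon]/(\varepsilon^2).
\]
Then $\tilde B_1=0$, and $\tilde B_i\tilde B_j=\tilde B_{i+j}$ for $i,j\ge2$. Write $\tilde B=k[x]/(f_1,\dotsc,f_r)$, where the variables $x$ have degrees $2$ and $3$, and $f_i\ne0$ is homogeneous of degree $d_i$. Let
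\[
G=k[x,z]/(g_1,\dotsc,g_r),\qquad g_i=f_i-z_{i1}\dotsm z_{id_i}.
\]
Here the variables $z$ have degree one. Besides the $z_{ij}$, they include at least two variables that occur in no equation. We choose their number so that the sum of the degrees of all variables, minus $\sum_id_i$, equals $2a+2$ for some $a\ge2$. Note that $G/G_1G=\tilde B$.

Put $f=f_1\dotsm f_r$. The ring $G$ is free over $k[x]$ and $G_f$ is a regular domain, so $G$ is a complete intersection domain. By Glassbrenner's criterion~\cite{Gl}, it is strongly F-regular if, for some $q$, the polynomial $f\,(g_1\dotsm g_r)^{q-1}$ is not in the ideal of $q$th powers of the variables. This holds for $q>\deg f$, because the coefficient of $\prod z_{ij}^{q-1}$ in this polynomial is $\pm f$.

Consider the $\ZZ$-graded rings
\begin{align*}
S&=G[v_1,v_2], &&\deg v_1=-a,\quad\deg v_2=-a-1,\\
S'&=G[y,v_1,v_2], &&\deg y=-1,\quad\deg v_1=\deg v_2=-a.
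\end{align*}
Let $R=S_0$ and $R'=S'_0$, graded by the degree in $G$. They are direct summands of strongly F-regular rings, hence strongly F-regular~\cite{HH}.

We determine the anticanonical cover of $R$; the argument for $R'$ is the same. Let $z,z'$ be two variables that occur in no equation. Let $\mathfrak b\subseteq R$ be generated by the four monomials of degree zero of the form $z^jv_i$ or $z'^jv_i$. After any one of them is inverted, $S$ becomes a Laurent polynomial ring, in one variable of degree one, over the corresponding localization of $R$. The ideal $\mathfrak bS$ has height two, so $S_m$ equals its module of sections on $\Spec R\setminus V(\mathfrak b)$ for every $m$. It follows that $\mathfrak b$ has height at least two, that $S_m$ is the $m$th reflexive power of $S_1$, and that $\omega_R\cong(\omega_S)_0$. The residue form that generates $\omega_S$ has degree $(2a+2)-(2a+1)=1$. So $\omega_R\cong S_{-1}$, and the anticanonical cover of $R$ is the finitely generated ring $\bigoplus_{m\ge0}S_m$.

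Next we decompose $S_m$ and $S'_m$ according to the monomials in $y,v_1,v_2$. For $j\ge2$ the ring $G/G_jG$ has finite length. Hence, for $m\gg0$, every summand whose monomial is divisible by $v_1$, $v_2$ or $y^2$ vanishes modulo the maximal ideal $\fm$ of $R$, respectively $\fm'$ of $R'$. We obtain
\[
S_m/\fm S_m=G_m,\qquad S'_m/\fm'S'_m=G_m\oplus y\tilde B_{m+1}\qquad(m\gg0).
\]
The $p^i$th power of a multiple of $y$ is divisible by $y^2$ when $i>0$. So Theorem~\ref{thm:KSSZ} gives, for $e\gg0$,
\[
c_e(R')-c_e(R)=\dim_k\ \tilde B_q\Big/\sum_{0<i<e}\tilde B_{p^i}\,\tilde B_{p^{e-i}-1}^{[p^i]} .
\]
The quotient on the right is $B_q/B_1D'_e\oplus\varepsilon\,(B_{q-1}/D'_e)$. Here $D'_e=D_e$ if $p>2$, while for $p=2$ the space $D'_e$ is the sum defining $D_e$ without the term $i=e-1$. Modulo $D'_e$, that term is a quotient of $(B_{p^{e-1}-1}/D_{e-1})\otimes B_{p-1}$. Writing $c_e=c_e(T(B))$, we conclude that
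\[
c_e\le c_e(R')-c_e(R)\le(1+\dim_kB_1)\,(c_e+c_{e-1}\dim_kB_{p-1})
\]
for $e\gg0$, and the statement follows.
\end{proof}

A power series is \emph{D-finite} if it satisfies a nonzero linear differential equation with polynomial coefficients. Rational and algebraic series are D-finite, and D-finite series form a vector space~\cite{St}.

\begin{Thm}\label{thm:Freg}
For every prime $p$ there is a strongly F-regular, positively graded, finitely generated $\mathbb F_p$-algebra $R$, with finitely generated anticanonical cover and finite Frobenius complexity, such that $\sum_ec_e(R)t^e$ is not D-finite. In particular, this series is neither rational nor algebraic.
\end{Thm}

\begin{proof}
By Theorem~\ref{thm:machine}, we can choose $B$ with $\cx(T(B))$ transcendental. Let $R$ and $R'$ be as in Proposition~\ref{prop:difference}. Both have finite Frobenius complexity, by \cite[Theorem~4.7]{EY1}. The difference of their two series has integer coefficients and a transcendental radius of convergence.

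A D-finite series with rational coefficients satisfies a differential equation over $\mathbb Q[t]$, and its singularities are roots of the leading coefficient. So its radius of convergence, if finite, is algebraic. Hence the difference is not D-finite, and one of $R$ and $R'$ has the required property.
\end{proof}

Our construction leaves the following questions open.

\begin{Q}
Is $p^{\cx_F(R)}$ algebraic whenever $R$ is strongly F-regular? Is there an algorithm that decides whether $\sF(E)$ is finitely generated, for the rings considered in Theorem~\ref{thm:main}?
\end{Q}

\end{document}
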